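\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,stmaryrd,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf 1}
\newcommand{\f}{\mathfrak f}
\newcommand{\tf}{\mathrm F}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\hW}{\widehat W}
\newcommand{\hp}{\widehat p}

\title{A short proof that the localization transition of the directed polymer is smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

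\begin{document}

\begin{abstract}
Let $\f(\beta)$ be the free energy of the directed polymer in a random environment on $\bbZ^d$, $d\ge 3$, and let $\beta_c$ be the point beyond which it is negative. Lacoin proved that
$$\lim_{\beta\downarrow\beta_c}\frac{\log|\f(\beta)|}{\log(\beta-\beta_c)}=\infty$$
for every environment with finite exponential moments. We give a short proof of this theorem in the same generality. The sum $J_n$ of the $p$-th moments of the point-to-point partition functions up to time $n$ satisfies $\partial_\beta J_n\le CJ_n^2$, and at $\beta_c$ it is at most $n^{\gep}$ for a suitable $p>1$. The proof does not use weak disorder at $\beta_c$, the tail asymptotics of the critical partition function, or the value of its integrability exponent. Besides the basic properties of $\f$, its only input is the classical fact that $\beta_c$ exceeds the $L^2$ threshold.
\end{abstract}

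\maketitle

\section{Introduction}

The order of a phase transition is read from the way the free energy leaves its high temperature expression at the critical point. In a disordered system the critical point is rarely explicit, so this behavior has to be deduced from indirect information.

\medskip

The directed polymer in a random environment in dimension $d\ge3$ is an example. It is diffusive at high temperature \cite{B89,IS88}, and localized when its free energy differs from the annealed one \cite{CH02,CSY03} (see \cite{Com17,Zyg24} for surveys). Junk and Lacoin conjectured in \cite{JLtail} that the transition is of infinite order, and Lacoin proved this in \cite{L25}, building on a series of papers about the critical polymer. We show that the theorem can be reached directly.

\subsection{The model and its free energy}

Let $(X_k)_{k\ge0}$ be the simple random walk on $\bbZ^d$ started at the origin, with law $P$. Let $\go=(\go_{k,x})_{k\ge1,x\in\bbZ^d}$ be i.i.d.\ real random variables, with law $\bbP$, such that
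\begin{equation}\label{moments}
\gl(\beta):=\log\bbE\big[e^{\beta\go_{1,0}}\big]<\infty\qquad\text{for all }\beta\in\bbR.
\end{equation}
For $\beta\ge0$, the weights and the normalized partition function are
$$\zeta_{k,x}:=e^{\beta\go_{k,x}-\gl(\beta)}\qquad\text{and}\qquad W^\beta_n:=E\Big[\prod_{k=1}^n\zeta_{k,X_k}\Big].$$
We use two results from the literature, labeled \ref{thA} and \ref{thB}. The first defines the free energy and the critical point.

\begin{thmx}[{\cite[Proposition 2.5]{CSY03}, \cite[Theorem 3.2]{CY06}}]\label{thA}
The sequence $\frac1n\log W^\beta_n$ converges almost surely to
\begin{equation}\label{deff}
\f(\beta):=\lim_{n\to\infty}\frac1n\bbE\big[\log W^\beta_n\big]=\sup_{n\ge1}\frac1n\bbE\big[\log W^\beta_n\big].
\end{equation}
The function $\f$ is continuous and nonincreasing, and $\f(0)=0$. Hence there is $\beta_c\in[0,\infty]$ such that $\f(\beta)=0$ for $\beta\le\beta_c$ and $\f(\beta)<0$ for $\beta>\beta_c$.
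\end{thmx}

Throughout the paper we assume that $d\ge3$ and that there is a transition, that is, $\beta_c<\infty$.

\subsection{Earlier work on the critical point}

Let $T:=\inf\{k\ge1: X^{(1)}_k=X^{(2)}_k\}$ be the first meeting time of two independent walks, and set $\gamma(\beta):=\gl(2\beta)-2\gl(\beta)\ge 0$. The $L^2$ threshold is
$$\beta_2:=\sup\big\{\beta\ge0:\ e^{\gamma(\beta)}P^{\otimes2}(T<\infty)\le1\big\}.$$

\begin{thmx}[\cite{BT10,Bir04,BS10}]\label{thB}
We have $\beta_c>\beta_2$. In particular $e^{\gamma(\beta_c)}P^{\otimes2}(T<\infty)>1$.
\end{thmx}

See \cite[Section 1.4]{BS10} for $d\ge4$, and \cite[Theorem B]{JLsharp} for the deduction of the case $d=3$ from \cite{BT10}. These references show that $W^\beta_n$ has a positive limit, so that $\f(\beta)=0$, for some $\beta>\beta_2$.

\medskip

Much more has been proved about $\beta_c$ since. Using Theorem \ref{thB}, Junk and Lacoin showed that weak disorder holds at $\beta_c$, meaning that $W^{\beta_c}_\infty:=\lim_n W^{\beta_c}_n$ is positive \cite{JLsharp,JLgen}. They showed in \cite{JLtail} that this limit has a power tail. The exponent is $1+\frac2d$ by \cite[Corollary 2.5]{JLgen}, which relies on \cite{J22,J23}. These three results are the starting point of \cite{L25}.

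The proof in \cite{L25} then has three parts. It bounds a sum of point-to-point moments at $\beta_c$. It carries this information to $\beta>\beta_c$ through a conditional second moment, an expansion into a pinning partition function and, for non-Gaussian environments, a convex comparison. Finally it passes from moments to $\f$ by concentration. The recent local limit theorem of \cite{JLloc} gives a sharp form of the first part, and it also starts from weak disorder at $\beta_c$.

\subsection{Our contribution}

We keep the three-part plan of \cite{L25} and its sum of point-to-point moments. The simplification comes from two changes.
\begin{itemize}
\item[(a)] In place of $W^{\beta_c}_\infty$ we use the supremum $S$ of all point-to-point partition functions. Its integrability exponent is characterized by supermultiplicativity, and we never need its value. This removes the dependence on the theorems of \cite{J22,J23,JLsharp,JLtail,JLgen}.
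\item[(b)] We pass from $\beta_c$ to $\beta>\beta_c$ with a differential inequality, proved in a few lines for all environments at once. It replaces the whole second part.
\end{itemize}

Several ideas are borrowed, and we prove each in the form we need. The idea of bounding the sum of moments by attaching rare peaks to the endpoints, on almost disjoint events, is from \cite[Section 6]{L25}. The concatenation of peaks in Lemma \ref{peak} is from \cite[Section 6]{JLsharp}. That paper also shows, by a different argument, that a tail of order $1/t$ for $S$ forces $\f<0$. The fractional moment criterion in Section \ref{secgreater} is due to Comets and Vargas \cite{CV06}, and the concentration bound to Liu and Watbled \cite{LW09,W12}. The differential inequality is an analogue of the one of Aizenman and Newman for the susceptibility in percolation \cite{AN84}.

\section{Results}

\subsection{Smoothness of the free energy}

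The following is the main theorem of \cite{L25}.

\begin{theorem}\label{main}
Let $d\ge3$. For every environment satisfying \eqref{moments} with $\beta_c<\infty$,
$$\lim_{\beta\downarrow\beta_c}\frac{\log|\f(\beta)|}{\log(\beta-\beta_c)}=\infty.$$
\end{theorem}

\subsection{Moments of order $p$}

A few more lines give the companion result of \cite{L25} on the growth rate $\tf(p,\beta):=\limsup_{n}\frac1n\log\bbE[(W^\beta_n)^p]$. It is not needed for Theorem \ref{main}.

\begin{theorem}\label{mainp}
For every $p\in(1,1+\frac2d)$ and $K>0$, we have $\tf(p,\beta_c+u)=O(u^K)$ as $u\downarrow0$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{secconn} bounds $|\f|$ in terms of one moment of $W^\beta_n$. Section \ref{secmain} states two key estimates and deduces Theorem \ref{main} from them. They are proved in Sections \ref{secdiff} and \ref{seccrit}. Section \ref{secaux} proves Theorem \ref{mainp}.

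\subsection{Notation}

We drop the superscript $\beta$ when it is clear from the context. Let $\cF_n$ be generated by the environment up to time $n$. Then $(W_n)_{n\ge0}$ is a positive $(\cF_n)$-martingale with $W_0=1$. A \emph{site} is a pair $z=(k,x)$ with $k\ge0$ and $x\in\bbZ^d$, and $k$ is its \emph{time}. We write $\lint a,b\rint:=[a,b]\cap\bbZ$ and $\Lambda_n:=\lint0,n\rint\times\lint-n,n\rint^d$. The point-to-point partition function at $z=(k,x)$ is
$$\hW^\beta(z):=E\Big[\prod_{i=1}^k\zeta_{i,X_i}\,\ind_{\{X_k=x\}}\Big].$$
It equals $1$ at the origin, and it vanishes if $k\le n$ and $z\notin\Lambda_n$.

For a function $F$ of the environment, $\theta_yF$ is the same function evaluated at the shifted environment $(\go_{y+z})_z$. It has the law of $F$, and it is independent of $\cF_k$ if $y$ has time $k$. By the Markov property of the walk, the paths through $y$ contribute $\hW(y)\,\theta_y\hW(z)$ to $\hW(y+z)$. Hence
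\begin{equation}\label{markov}
\hW(y+z)\ge\hW(y)\,\theta_y\hW(z)\qquad\text{and}\qquad W_{k+n}=\sum_{x\in\bbZ^d}\hW(k,x)\,\theta_{(k,x)}W_n.
\end{equation}

\section{From moments to the free energy}\label{secconn}

\subsection{The main statement}

This section is a finite volume version of \cite[Section 3]{L25}. Set $\kappa=\kappa(\beta):=2\bbE[1/\zeta_{1,0}]=2e^{\gl(\beta)+\gl(-\beta)}$.

\begin{proposition}\label{comp}
For all $\beta\ge0$, $p>1$ and $n\ge1$,
$$|\f(\beta)|\le\frac1{\sqrt n}\Big(\kappa(\beta)+\frac{\log\bbE[(W^\beta_n)^p]}{p-1}\Big).$$
\end{proposition}

\subsection{Concentration}

The next bound is standard \cite{LW09,W12}, and we recall its proof.

\begin{lemma}\label{conc}
For $s\in[0,1]$ we have $\log\bbE[W_n^s]\le s\,\bbE[\log W_n]+\kappa ns^2$.
\end{lemma}

\begin{proof}
Fix $k\in\lint1,n\rint$, and let $W'_n$ be obtained from $W_n$ by resampling the environment at time $k$. The $k$-th martingale increment of $\log W_n$ is $D_k=\bbE[\log(W_n/W'_n)\,|\,\cF_k]$. Given the environment at all other times, $W_n/W'_n$ is the ratio of two independent copies of a convex combination of the $\zeta_{k,x}$. By convexity of $t\mapsto1/t$, this ratio and its inverse have conditional mean at most $\kappa/2$. Jensen's inequality then gives $\bbE[e^{D_k}+e^{-D_k}\,|\,\cF_{k-1}]\le\kappa$. Since $e^{st}\le1+st+s^2e^{|t|}$, we get $\bbE[e^{sD_k}\,|\,\cF_{k-1}]\le e^{\kappa s^2}$. Apply this for $k=n,\dots,1$.
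\end{proof}

\subsection{Proof of Proposition \ref{comp}}

The function $\psi(s):=\log\bbE[W_n^s]$ is convex, with $\psi(1)=0\le\psi(p)$. So $\psi(s)\ge-\psi(p)/(p-1)$ for $s\in[0,1]$. On the other hand, Lemma \ref{conc} and \eqref{deff} give $\psi(n^{-1/2})\le\sqrt n\,\f(\beta)+\kappa$. Compare the two bounds at $s=n^{-1/2}$. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Two key estimates}

For $p>0$ we set
$$J_n(p,\beta):=\sum_{z\in\Lambda_n}\bbE\big[\hW^\beta(z)^p\big]\in[1,\infty).$$
The first estimate limits the speed at which $J_n$ grows with $\beta$.

\begin{proposition}\label{diff}
For every $p\in(1,2]$ there is $C>0$ such that for all $n\ge1$ and $\beta\in[\beta_c,\beta_c+1]$,
$$\partial_\beta J_n(p,\beta)\le C\,J_n(p,\beta)^2.$$
\end{proposition}

The second says that, for well chosen $p>1$, the sum $J_n(p,\beta_c)$ is bounded by an arbitrarily small power of $n$.

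\begin{proposition}\label{crit}
There is $\hp\in(1,2]$ such that for every $p\in(0,\hp)$,
\begin{equation}\label{critbound}
\limsup_{n\to\infty}\frac{\log J_n(p,\beta_c)}{\log n}\le(d+1)(\hp-p).
\end{equation}
\end{proposition}

\subsection{Deduction of Theorem \ref{main}}\label{secded}

Fix $\gep\in(0,1)$. By Proposition \ref{crit}, we have $J_n(p,\beta_c)=o(n^\gep)$ for every $p\in(1,\hp)$ close enough to $\hp$. Fix such a $p$. For $u\in(0,1)$ take $n:=\lfloor u^{-1/\gep}\rfloor$, so that $u\le n^{-\gep}$. Proposition \ref{diff} says that $\partial_\beta(1/J_n)\ge-C$. Thus, for small $u$,
$$\frac1{J_n(p,\beta_c+u)}\ge\frac1{J_n(p,\beta_c)}-Cn^{-\gep}\ge n^{-\gep}.$$
Since $W_n$ is the sum of $\hW(n,x)$ over $x\in\lint-n,n\rint^d$, H\"older's inequality gives
\begin{equation}\label{poly}
\bbE\big[(W^{\beta_c+u}_n)^p\big]\le(2n+1)^{d(p-1)}J_n(p,\beta_c+u)\le(2n+1)^{d+1}.
\end{equation}
Proposition \ref{comp} now yields $|\f(\beta_c+u)|=O(n^{-1/2}\log n)$ as $u\downarrow0$. Therefore
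$$\liminf_{u\downarrow0}\frac{\log|\f(\beta_c+u)|}{\log u}\ge\frac1{2\gep},$$
and $\gep$ is arbitrary. \qed

\section{Proof of Proposition \ref{diff}}\label{secdiff}

For a site $y$ with positive time, set $\eta_y:=\go_y-\gl'(\beta)$. Then $\partial_\beta\zeta_y=\zeta_y\eta_y$ and $\bbE[\zeta_y\eta_y]=0$.

Fix $z=(k,x)\in\Lambda_n$, and let $y$ range over the sites of $\Lambda_n$ with time in $\lint1,k\rint$. Separating the paths that avoid $y$ from those that visit it, we write
$$\hW(z)=a_y+b_y\zeta_y,\qquad\text{with}\qquad b_y\zeta_y=\hW(y)\,\theta_y\hW(z-y).$$
Here $a_y,b_y\ge0$ do not depend on $\go_y$. By the chain rule, $\partial_\beta\hW(z)=\sum_yb_y\zeta_y\eta_y$. Only finitely many weights are involved, so \eqref{moments} lets us differentiate under the expectation. Since $\bbE[a_y^{p-1}b_y\zeta_y\eta_y]=0$, we obtain
\begin{align*}
\partial_\beta\bbE\big[\hW(z)^p\big]&=p\sum_y\bbE\Big[\big((a_y+b_y\zeta_y)^{p-1}-a_y^{p-1}\big)\,b_y\zeta_y\eta_y\Big]\\
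&\le p\,\bbE\big[\zeta_{1,0}^p|\eta_{1,0}|\big]\sum_y\bbE[b_y^p].
\end{align*}
The second line uses $0\le(a+b)^{p-1}-a^{p-1}\le b^{p-1}$, valid for $a,b\ge0$ and $p\in(1,2]$. By \eqref{moments}, the factor in front of the last sum is bounded by a constant $C$ for $\beta\in[\beta_c,\beta_c+1]$. As $\bbE[\zeta_y^p]\ge1$, we also have
$$\bbE[b_y^p]\le\bbE[(b_y\zeta_y)^p]=\bbE\big[\hW(y)^p\big]\,\bbE\big[\hW(z-y)^p\big].$$
The right-hand side vanishes unless $z-y\in\Lambda_n$. Summing over $y$ and $z$ gives $\partial_\beta J_n\le CJ_n^2$. \qed

\section{Proof of Proposition \ref{crit}}\label{seccrit}

\subsection{The exponent $\hp$}

In this section $\beta=\beta_c$. We set
$$S_m:=\max_{z\in\Lambda_m}\hW(z),\qquad S:=\sup_{m\ge0}S_m,\qquad\hp:=\sup\{p>0:\ \bbE[S^p]<\infty\}.$$
Since $S\le\sup_nW_n$, the maximal inequality for positive martingales gives
\begin{equation}\label{doob}
\bbP(S\ge A)\le1/A\qquad\text{for all }A>0,
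\end{equation}
so $\hp\ge1$.

We also have $\hp\le2$, and this is our only use of Theorem \ref{thB}. That theorem provides $\ell\ge1$ with $e^{\gamma(\beta_c)}P^{\otimes2}(T\le\ell)>1$. Let $L_n$ be the number of meetings of the two walks during $\lint1,n\rint$. By Fubini's theorem and the strong Markov property,
$$\bbE[W_{j\ell}^2]=E^{\otimes2}\big[e^{\gamma(\beta_c)L_{j\ell}}\big]\ge\big(e^{\gamma(\beta_c)}P^{\otimes2}(T\le\ell)\big)^j.$$
This grows exponentially in $j$, while $W_n\le(2n+1)^dS$. Hence $\bbE[S^2]=\infty$.

\subsection{High peaks occur in logarithmic time}

\begin{lemma}\label{peak}
For every $q>\hp$ there are $t>1$ and an integer $r\ge1$ such that
$$\bbP(S_{jr}\ge t^j)\ge t^{-jq}\qquad\text{for all }j\ge1.$$
\end{lemma}

\begin{proof}
There is $t>1$ with $\bbP(S>t)>t^{-q}$, since otherwise $S$ would have finite moments of all orders less than $q$. As $S_r\uparrow S$, the case $j=1$ holds for some $r$.

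Order the sites lexicographically, time first. On $\{S_{jr}\ge t^j\}$, let $Z$ be the first site of $\Lambda_{jr}$ with $\hW(Z)\ge t^j$. If $z$ has time $k$, then $\{Z=z\}\in\cF_k$, so this event is independent of $\theta_zS_r$. If $Z=z$ and $\theta_zS_r\ge t$, then $S_{(j+1)r}\ge t^{j+1}$ by \eqref{markov}. Summing over $z$ gives
$$\bbP(S_{(j+1)r}\ge t^{j+1})\ge\bbP(S_{jr}\ge t^j)\,\bbP(S_r\ge t),$$
and the lemma follows by induction.
\end{proof}

\subsection{Proof of the bound \eqref{critbound}}

Bounding every term of $J_n$ by $\bbE[S^p]$ would lose a factor $|\Lambda_n|$. We avoid this by keeping only the sites which are followed by a peak of height $A\approx|\Lambda_n|$. There are few such sites. The peak has probability at least $A^{-q}$, and this cost is almost repaid by a gain of $A^p$.

\medskip

Fix $0<p<\hp<q$, and take $t$ and $r$ from Lemma \ref{peak}. Let $j$ be the least integer with $t^j\ge2|\Lambda_n|$, and set $A:=t^j$ and $m:=jr$. Then $A=O(n^{d+1})$ and $m=O(\log n)$.

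Call a site $z\in\Lambda_n$ \emph{high} if $\theta_zS_m\ge A$. This event depends only on the environment in the box $z+\lint1,m\rint\times\lint-m,m\rint^d$. By Lemma \ref{peak} and \eqref{doob},
\begin{equation}\label{high}
A^{-q}\le\bbP(z\text{ is high})\le\frac1{2|\Lambda_n|}.
\end{equation}
For $z=(k,x)\in\Lambda_n$, let $B_z$ be the event that no site $z'=(k',x')\in\Lambda_n$ with $k'\ge k$ and $\|z'-z\|_\infty>2m$ is high. By \eqref{high} and a union bound, $\bbP(B_z)\ge\frac12$. Call $z$ \emph{selected} if it is high and $B_z$ occurs.

Any two selected sites are within distance $2m$ of each other, because the time of one of them is at least that of the other. So at most $(2m+1)^{d+1}$ sites are selected. By \eqref{markov}, each of them satisfies $A\,\hW(z)\le S$. Hence
$$A^p\sum_{z\in\Lambda_n}\hW(z)^p\,\ind_{\{z\text{ is high}\}}\,\ind_{B_z}\le(2m+1)^{d+1}S^p.$$
The three factors in each term depend on disjoint parts of the environment, so they are independent. Taking expectations gives
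$$J_n(p,\beta_c)\le2A^{q-p}(2m+1)^{d+1}\,\bbE[S^p]=O\big(n^{(d+1)(q-p)}(\log n)^{d+1}\big),$$
where $\bbE[S^p]$ is finite because $p<\hp$. Letting $q\downarrow\hp$ proves \eqref{critbound}.

\subsection{Proof that $\hp>1$}\label{secgreater}

Suppose that $\hp=1$. By \eqref{critbound}, there is $p\in(0,1)$ with $J_n(p,\beta_c)=o(n)$. So for some $k\ge1$,
$$\rho:=\sum_{x\in\bbZ^d}\bbE\big[\hW(k,x)^p\big]<1.$$
From \eqref{markov} and the subadditivity of $s\mapsto s^p$ we get $\bbE[W_{k+n}^p]\le\rho\,\bbE[W_n^p]$, and thus $\bbE[W_{jk}^p]\le\rho^j$ for all $j$. By Jensen's inequality, $\f(\beta_c)\le\frac{\log\rho}{pk}<0$. This contradicts $\f(\beta_c)=0$, and completes the proof of Proposition \ref{crit}. \qed

\section{Proof of Theorem \ref{mainp}}\label{secaux}

We first check that $\hp\ge1+\frac2d$, which is the analogue for $\hp$ of a bound from \cite{J22,JLtail}. Let $p\in(1,\hp)$. For each $k\le n$, at least half of the mass of $X_k$ lies in a fixed ball containing $O(n^{d/2})$ points. Jensen's and H\"older's inequalities then give, for some $c>0$,
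$$J_n(p,\beta_c)\ge\sum_{k=1}^n\sum_{x\in\bbZ^d}P(X_k=x)^p\ge c\,n^{1-d(p-1)/2}.$$
Comparing with \eqref{critbound} and letting $p\uparrow\hp$, we get $1-d(\hp-1)/2\le0$, as claimed.

Now let $p_0\in(1,1+\frac2d)$ and $\gep\in(0,1)$. Since $p_0<\hp$, we may take $p>p_0$ in Section \ref{secded}. Apply Jensen's inequality to the identity in \eqref{markov}, with the probability $\hW(k,\cdot)/W_k$. This shows that $\bbE[W_{k+n}^p]\le\bbE[W_k^p]\,\bbE[W_n^p]$ for all $k$ and $n$. With $n=\lfloor u^{-1/\gep}\rfloor$, Fekete's lemma and \eqref{poly} give
$$0\le\tf(p_0,\beta_c+u)\le\tf(p,\beta_c+u)\le\frac1n\log\bbE\big[(W_n^{\beta_c+u})^p\big]=O\big(u^{1/\gep}\log(1/u)\big).$$
Since $\gep$ is arbitrary, the theorem follows. \qed

\end{document}
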